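# Unstable cohomology operations form a Tall–Wraith monoid: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stacey and Whitehouse proved that the unstable operations of a suitable multiplicative cohomology theory form a graded, completed Tall–Wraith monoid. We give a short, self-contained proof under the same hypotheses. The completed composition product is constructed without writing down any relations. The monoid then comes from one adjunction, whose triangle identities are evaluations at the universal class. The same adjunction gives the modules of Stacey and Whitehouse.

## 1. Introduction

Let $E$ and $F$ be commutative multiplicative cohomology theories, that is, commutative ring spectra in the stable homotopy category. Write $R$ and $R'$ for their coefficient rings. Spaces are unbased CW complexes (replace any other space by a CW approximation), and homology and cohomology are unreduced. Thus $E^kX=[X,\underline E_k]$, and the identity map is a class $\iota_k\in E^k\underline E_k$.

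The cohomology of $X$ is filtered by the kernels $I_K$ of restriction to the finite subcomplexes $K\subset X$. Its completion is $\widehat E^*X=\lim_K E^*X/I_K$.

The main theorem of [SW] is the following. The definitions are recalled in §2.

**Theorem A.** *Suppose that each $E_*\underline E_k$ is a free $R$-module. Then $P=(E^*\underline E_k)_{k\in\mathbb Z}$ is a Tall–Wraith monoid in complete filtered graded-commutative $R$-algebras. Its product is composition of operations.*

It has two companions in [SW], under the same hypothesis on $E$.

**Theorem B.** *For every space $X$, the maps $x\mapsto x^*$ make $\widehat E^*X$ a $P$-module, naturally in $X$.*

**Theorem C.** *Suppose also that each $F_*\underline E_k$ is a free $R'$-module.*

1. *The biring $(F^*\underline E_k)_k$ is a $P$-module.*
2. *The Hopf ring $(F_*\underline E_k)_k$ is a $P$-module.*
3. *If $F_*X$ is free, the maps $E^kX\to\operatorname{Coalg}(F_*X,F_*\underline E_k)$, $x\mapsto x_*$, extend to a morphism of $P$-modules on $\widehat E^*X$.*

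### Earlier proofs

Boardman, Johnson and Wilson [BJW, §8] described unstable operations by a comonad on complete algebras, without a composition product. Stacey and Whitehouse [SW] constructed that product and proved Theorems A–C. Their proof develops three kinds of filtered object in an abstract category, their factorisation systems, and lifting theorems for functors and adjunctions. Bauer [Ba] proved an analogue for pro-algebras when $R$ is a Prüfer domain, which excludes $MU$ and $BP$.

The shortest treatment I know is that of Mycroft and Whitehouse [MW, §2]; see also [My]. They complete the generators-and-relations product of [TW, BW] and state its universal property without proof. They then write down the composition map and say that the axioms hold by construction.

A full proof along those lines must first interpret the relations, since they involve infinite sums and the discrete quotients of a biring need not be birings. It must then prove the universal property. Finally, it must check that composition respects the relations, is continuous, and commutes with each co-operation of the biring.

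### What is new

The theorems are those of [SW]. The contribution here is the proof, which has two steps.

* **A product without relations** (Lemma 1). The composition product is the completion of a *free* algebra, for a filtration read off from the functor to be represented.
* **One adjunction** (Proposition 3). The functor represented by $P$ factors, on discrete algebras, as a right adjoint followed by its left adjoint. It is therefore a comonad, and the compatibility checks listed above are automatic.

We use no result of [SW], [BJW] or [MW]. Like those papers we need the classical Künneth theorem, and §5 proves it for completeness.

The ingredients have familiar sources. Product-preserving functors as algebras are due to Lawvere [La], and are a standard description of ordinary unstable algebras [BRS, Appendix B]. The right adjoint attached to a plethory appears in [TW, BW]. Testing on discrete algebras is the usual approach to formal schemes [St, Ba, MW]. Lemma 1 is in the spirit of Freyd's representability arguments [Fr]. The comonad we obtain is that of [BJW].

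## 2. The composition product

### Complete algebras

Algebras are $\mathbb Z$-graded, graded-commutative and unital. Elements and ideals are homogeneous, homomorphisms have degree zero, and limits are formed degreewise.

A *filtration* is a non-empty set of ideals, called *open*, that is closed under finite intersections and enlargement. We write $\operatorname{Hom}$ for the set of *continuous* homomorphisms, those under which preimages of open ideals are open. An algebra $A$ is *discrete* if $0$ is open. It is *complete* if $A=\lim A/J$, where $J$ runs over the open ideals. Complete algebras are the iso-filtered algebras of [SW], where a filtration is recorded by the maps with open kernel.

Given a directed inverse system of discrete algebras $A_\lambda$, filter $A=\lim A_\lambda$ by the kernels $J_\lambda$ of the projections. Then $A$ is complete, because its identity factors as $A\to\lim A/J_\lambda\hookrightarrow\lim A_\lambda$. For every filtered algebra $B$,

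$$\operatorname{Hom}(B,A)=\lim\operatorname{Hom}(B,A_\lambda).\tag{1}$$

### Birings

A *biring over $R'$* is a co-$R$-algebra object in complete $R'$-algebras. That is, it is a family $Q=(Q_k)_{k\in\mathbb Z}$ of complete $R'$-algebras with an $R$-algebra structure on

$$U_QA=\big(\operatorname{Hom}(Q_k,A)\big)_{k\in\mathbb Z},$$

natural in the complete $R'$-algebra $A$. By (1), it suffices to give this structure for discrete $A$.

As in [SW], filter $U_QA$ by the kernels of the maps $U_QA\to U_Q(A/J)$. The functor $U_Q$ preserves discreteness, injections and finite products. In the situation of (1), each $U_Q(A/J_\lambda)\to U_QA_\lambda$ is injective, so

$$U_QA=\lim U_QA_\lambda\quad\text{as filtered algebras.}\tag{2}$$

In particular $U_QA$ is complete.

Property (2) passes to composites of such functors. This gives a **reduction principle**: a natural transformation $\tau$ between such composites, defined on discrete algebras, extends uniquely to complete algebras by $\tau_A=\lim\tau_{A/J}$. Hence identities between such transformations can be checked on discrete algebras.

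**Lemma 1.** *Let $Q$ be a biring over $R'$ and let $B$ be a complete $R$-algebra. There is a complete $R'$-algebra $B\odot Q$ with*

$$\operatorname{Hom}(B\odot Q,A)\cong\operatorname{Hom}(B,U_QA),$$

*naturally in the complete $R'$-algebra $A$.*

*Proof.* By (1) and (2), we need only consider discrete $A$. Let $S$ be the free $R'$-algebra on symbols $[b,q]$ of degree $|q|$, for $k\in\mathbb Z$, $b\in B^k$ and $q\in Q_k$. Each $f\in\operatorname{Hom}(B,U_QA)$ defines a homomorphism

$$f^\flat\colon S\to A,\qquad [b,q]\mapsto f(b)(q).$$

The assignment $f\mapsto f^\flat$ is injective and natural in $A$.

Call an ideal of $S$ open if it contains $\ker f^\flat$ for some discrete $A$ and some $f$. This is a filtration. Indeed, $A=0$ supplies one such kernel, and the map $(f,f')$ into $U_QA\times U_QA'=U_Q(A\times A')$ supplies the intersection of two. Every $f^\flat$ is now continuous.

Conversely, let $g\colon S\to A'$ be continuous, with $A'$ discrete. Then $g$ kills the kernel of some $f^\flat\colon S\to A$. Each $f(b)$ takes values in $A_0=\operatorname{im}f^\flat$, so $f$ lands in the subalgebra $U_QA_0\subset U_QA$. We may therefore assume that $f^\flat$ is onto. Then $g=h\circ f^\flat$ for some $h\colon A\to A'$, and so $g=(U_Qh\circ f)^\flat$.

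Thus $\operatorname{Hom}(B,U_QA)\cong\operatorname{Hom}(S,A)$ for discrete $A$. Take $B\odot Q$ to be the completion of $S$, which has the same discrete quotients as $S$. ∎

### Monoids and modules

For a biring $P$ over $R$, put $(P\odot Q)_k=P_k\odot Q$. By Lemma 1 this is a biring with

$$U_{P\odot Q}\cong U_PU_Q,$$

and the isomorphism respects filtrations by (2). The identity functor is $U_I$, where $I_k$ is the discrete free algebra on one generator of degree $k$.

By Yoneda's lemma, biring maps $Q\to Q'$ are the same as natural algebra homomorphisms $U_{Q'}\to U_Q$. These are automatically continuous, by naturality along $A\to A/J$. So the category of birings over $R$ is anti-equivalent to a full subcategory of the endofunctors of complete algebras, which contains the identity and is closed under composition.

This makes $\odot$ a monoidal structure with unit $I$. It is the structure of [SW], which is also defined by composition of these functors. A *Tall–Wraith monoid* is a monoid for $\odot$. Yoneda's lemma and Lemma 1 give the following dictionary.

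* A monoid structure on $P$ is a comonad structure on $U_P$.
* A module structure $B\odot P\to B$ on a complete algebra is a $U_P$-coalgebra structure $B\to U_PB$.
* A module structure $P\odot Q\to Q$ on a biring is a $U_P$-coalgebra structure on $U_QA$, natural in $A$.

## 3. Proof of Theorem A

Call a space $X$ *$F$-free* if $F_*X$ is a free $R'$-module. The following facts are classical; compare [Bo, §4]. They are proved in §5. Part (c) is needed only for the Hopf ring.

**Lemma 2 (Künneth).** *Let $X$ and $Y$ be $F$-free.*

*(a) For every space $T$, the cross product $F_*T\otimes_{R'}F_*X\to F_*(T\times X)$ is bijective. In particular, $X\times Y$ is $F$-free.*

*(b) The algebra $F^*X$ is complete. For discrete $A$, the projections induce a bijection*

$$\operatorname{Hom}(F^*(X\times Y),A)\cong\operatorname{Hom}(F^*X,A)\times\operatorname{Hom}(F^*Y,A).$$

*(c) A submodule of $F_*X$ lies in the image of $F_*K$ for some finite $K\subset X$ if and only if it lies in a finitely generated submodule.*

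### Models

Let $\mathcal T$ be the full subcategory of the homotopy category on the finite products of the spaces $\underline E_k$, including the point. The sum, product, scalar multiplications and constants of $E^*(-)$ are represented by maps in $\mathcal T$. The algebra axioms are commutative diagrams in $\mathcal T$. Hence any functor $M\colon\mathcal T\to\mathrm{Set}$ that preserves finite products has an underlying $R$-algebra

$$VM=\big(M(\underline E_k)\big)_{k\in\mathbb Z},$$

and any natural transformation between such functors induces an algebra homomorphism.

In particular, an element $x\in M(Z)$ gives a natural transformation $[Z,-]\to M$, and hence an algebra homomorphism

$$x^\sharp\colon E^*Z\to VM,\qquad x^\sharp(z)=M(z)(x).$$

Say that $x$ is *supported* on a finite subcomplex $K\subset Z$ if $M(z)(x)$ depends only on $z|_K\in E^*K$. Equivalently, $x^\sharp$ kills $I_K$.

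Call $M$ a *model* if it preserves finite products and every element of every $M(Z)$ is supported on some finite subcomplex. Maps of models are natural transformations. For a model $M$ we regard $VM$ as a discrete algebra, so that every $x^\sharp$ is continuous.

**Example.** Suppose that each $\underline E_k$ is $F$-free. For a discrete $R'$-algebra $A$, put

$$(W_FA)(Z)=\operatorname{Hom}(F^*Z,A).$$

This functor sends the point to a singleton, and it preserves binary products by Lemma 2(a,b). Any $f\in(W_FA)(Z)$ kills some $I_K$. If $z,z'\colon Z\to\underline E_m$ are homotopic on $K$, then $z^*-z'^*$ takes values in $I_K$, so $f\circ z^*=f\circ z'^*$. Thus $f$ is supported on $K$, and $W_FA$ is a model.

It follows that the complete algebras $Q_k=F^*\underline E_k$ form a biring with $U_Q=VW_F$ on discrete algebras. Taking $F=E$ and writing $W=W_E$, we see that $P$ is a biring with

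$$U_P=VW\quad\text{on discrete algebras.}$$

### The adjunction

**Proposition 3.** *The functor $V$, from models to discrete $R$-algebras, is left adjoint to $W$.*

*Proof.* Define

$$\eta\colon M\to WVM,\quad x\mapsto x^\sharp,\qquad\qquad \varepsilon\colon VWA\to A,\quad f\mapsto f(\iota_k)\ \text{ in degree }k.$$

For a map $u$ in $\mathcal T$ we have $(M(u)x)^\sharp=x^\sharp\circ u^*$, so $\eta$ is a map of models. For a map of models $\varphi$ we have $(\varphi x)^\sharp=V\varphi\circ x^\sharp$, so $\eta$ is natural in $M$. Evaluation $\varepsilon$ is natural in $A$.

For $x\in M(\underline E_k)$, $f\in(WA)(Z)$ and $z\in E^mZ$, we have

$$\varepsilon(x^\sharp)=M(\mathrm{id})(x)=x,\qquad\qquad \varepsilon(f^\sharp(z))=f(z^*\iota_m)=f(z).$$

These are the two triangle identities.

It remains to see that $\varepsilon$ is a homomorphism. Since $WA$ preserves products, any two elements of $VWA$ have the form $f^\sharp(\mathrm{pr}_1)$ and $f^\sharp(\mathrm{pr}_2)$ for a single $f\in(WA)(\underline E_k\times\underline E_l)$. Both $f^\sharp$ and $\varepsilon\circ f^\sharp=f$ are homomorphisms, so $\varepsilon$ is a homomorphism on the subalgebra $\operatorname{im}f^\sharp$, which contains the two elements. ∎

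*Proof of Theorem A.* The adjunction makes $U_P=VW$ a comonad on discrete algebras. By the reduction principle, $U_P$ is a comonad on complete algebras. Hence $P$ is a Tall–Wraith monoid.

To identify its structure maps, note that the comultiplication of $U_P$ is $f\mapsto f^\sharp$, and that

$$f^\sharp(\theta)(\theta')=f(\theta^*\theta')=f(\theta'\circ\theta).$$

So the product $P\odot P\to P$ sends the symbol $[\theta,\theta']$ to the composite operation $\theta'\circ\theta$. The unit sends the generator of $I_k$ to $\iota_k$. ∎

## 4. The modules

As for any adjunction, $V\eta$ makes $VM$ a coalgebra for $VW$, naturally in $M$. By (2), a directed inverse limit of discrete $U_P$-coalgebras is again a $U_P$-coalgebra. This gives the following.

**Corollary 4.** *For any directed inverse system of models $M_\lambda$, the complete algebra $\lim VM_\lambda$ is naturally a $P$-module.*

So Theorems B and C only require us to name the models.

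*Proof of Theorem B.* For a finite subcomplex $K\subset X$, let $M_{X,K}$ be the image of the restriction $[X,-]\to[K,-]$. It preserves finite products, because the image of a product of maps is the product of their images. The element $x|_K$ is supported on any finite subcomplex containing $x(K)$.

Thus $M_{X,K}$ is a model, with $VM_{X,K}=E^*X/I_K$ and $(x|_K)^\sharp=x^*\bmod I_K$. Apply Corollary 4. A map $X'\to X$ carrying $K'$ into $K$ induces $M_{X,K}\to M_{X',K'}$, which gives naturality. ∎

*Proof of Theorem C(1).* Let $Q=(F^*\underline E_k)_k$. For discrete $A$, the algebra $U_QA=V(W_FA)$ is a $U_P$-coalgebra, naturally in $A$. Apply the reduction principle. ∎

### The Hopf ring

In [SW], the Hopf ring $H=(F_*\underline E_k)_k$ is filtered by the images of the homology of finite subcomplexes. By Yoneda's lemma, a module structure on $H$ amounts to a $P$-module structure on the algebra of morphisms $C\to H$, natural in the filtered coalgebra $C$. We prove the statement in this form. Since $F_*K$ need not be a coalgebra, we first spell out a definition of filtration that includes these images.

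A *filtered coalgebra* is a graded-cocommutative counital $R'$-coalgebra $C$ with a directed family of submodules $N$, called *stages*, such that

$$C=\bigcup N,\qquad \Delta N\subset\operatorname{im}(N\otimes C\to C\otimes C).$$

A *morphism* is a coalgebra map carrying each stage into a stage.

Any directed colimit of coalgebras, as used in [SW], is an example, with the images of its terms as stages. So is $F_*X$ for $F$-free $X$, with stages $N_K=\operatorname{im}F_*K$. Indeed, the diagonal of $X$ carries $K$ into $K\times X$, and Lemma 2(a) applies.

*Proof of Theorem C(2).* For $Z\in\mathcal T$, let $M_C(Z)$ be the set of morphisms $C\to F_*Z$. Let $M_{C,N}(Z)$ be the set of their restrictions to a stage $N$. Both sets are singletons when $Z$ is a point.

By Lemma 2(a), $F_*(Z\times Z')=F_*Z\otimes F_*Z'$. This is the product of cocommutative coalgebras, and the map with components $f,g$ is $(f\otimes g)\Delta$. By cocommutativity, $\Delta N$ lies in the images of both $N\otimes C$ and $C\otimes N$. This has two consequences.

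* If $f(N)$ and $g(N)$ lie in the spans $L$ and $L'$ of finitely many basis elements, then $(f\otimes g)\Delta N$ lies in $(L\otimes F_*Z')\cap(F_*Z\otimes L')=L\otimes L'$. By Lemma 2(c), $M_C$ therefore preserves products.
* The restriction of $(f\otimes g)\Delta$ to $N$ depends only on $f|_N$ and $g|_N$, as one sees by changing one map at a time. So $M_{C,N}$ also preserves products.

The element $f|_N$ is supported on any finite $K\subset Z$ with $f(N)\subset N_K$. Hence $M_{C,N}$ is a model.

A compatible family of restrictions defines a linear map on $C$ that agrees with a morphism on each stage. It is itself a morphism, because every finite subset of $C$ lies in a stage. Thus $M_C=\lim_NM_{C,N}$. By Corollary 4, the algebra $VM_C$ of morphisms $C\to H$, filtered by restriction to the stages, is a $P$-module. Precomposition gives naturality in $C$. ∎

*Proof of Theorem C(3).* Take $C=F_*X$. By Lemma 2(c), every coalgebra map $F_*X\to F_*Z$ is a morphism. The rule $x|_K\mapsto x_*|_{N_K}$ defines compatible maps of models $M_{X,K}\to M_{C,N_K}$. Apply $V$ and take the limit over $K$. ∎

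## 5. Proof of the Künneth lemma

A basis $b_i\in F_{n_i}X$ gives an equivalence

$$\bigvee_i\Sigma^{n_i}F\simeq F\wedge X_+$$

of $F$-modules in the stable homotopy category. Smashing with $T_+$ proves (a).

A class in $F^nX$ is the same as a module map $F\wedge X_+\to\Sigma^nF$. It is therefore freely and uniquely specified by its coordinates, its values on the $b_i$. So $F^*X=\prod_iR'x_i$, where $x_i$ is dual to $b_i$.

We compare the filtration with this product decomposition. Any finite set of the $b_i$ comes from one finite subcomplex $K$, and the corresponding coordinates then vanish on $I_K$. Conversely, let $K$ be finite. By compactness, the stable map $K_+\to F\wedge X_+$ factors through a finite subwedge, indexed by a set $D$, say. So does its module extension $F\wedge K_+\to F\wedge X_+$. Hence the image of $F_*K$ lies in the span of the $b_i$ with $i\in D$, and any class whose coordinates in $D$ vanish lies in $I_K$.

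This proves (c). It also shows that the $I_K$ are mutually cofinal with the submodules defined by the vanishing of finitely many coordinates. So $F^*X$ is complete, and the $x_i$ span a dense submodule.

Define classes $y_j\in F^*Y$ in the same way. By (a), the cross products of the two homology bases form a basis of $F_*(X\times Y)$, whose dual classes are $\pm x_i\times y_j$. Hence

$$F^*(X\times Y)=\prod_{i,j}R'(x_i\times y_j),$$

again with the product filtration.

Let $f\colon F^*X\to A$ and $g\colon F^*Y\to A$ be continuous homomorphisms, with $A$ discrete. All but finitely many of the $f(x_i)$ and $g(y_j)$ vanish. So there is a unique continuous linear map $h\colon F^*(X\times Y)\to A$ with

$$h(x_i\times y_j)=f(x_i)g(y_j).$$

Then $h(x\times y)=f(x)g(y)$ for all $x$ and $y$, since both sides are bilinear and continuous in each variable. The cross products span a dense subalgebra, on which $h$ is a homomorphism by graded commutativity. Since $h$ kills an open ideal, it is a homomorphism everywhere. It restricts to $f$ and $g$, and by density it is the only continuous homomorphism that does so. This proves (b). ∎
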